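\documentclass[aps,pra,onecolumn,preprint,12pt]{revtex4-2}
\usepackage{amsmath,amssymb,booktabs}

\begin{document}

\title{Protecting a Superconducting Qubit During Gates with a Giant-Atom Kerr Filter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A saturable filter protects an idle qubit from its control line, but exposes it again whenever a pulse passes. A rotation by $\theta$ driven by $N$ photons through a transparent filter has a radiative error of at least $\theta^2/(12N)$ at leading order. We show theoretically that a static filter can do better. The qubit is coupled to the line as a giant atom, with a detuned Kerr resonator between its coupling points. The idle qubit has an exact dark state, and under strong driving the resonator limits the amplitude of the field that the qubit sees. For long pulses with many photons, one such cell brings the error down to $\theta^2/(24N)$, and a chain of cells brings it arbitrarily close to $\sin^2(\theta/2)/(6N)$. We prove that no excitation-conserving device driven by a coherent pulse has a smaller coefficient. The same design reduces the idle decay caused by filter loss while retaining the readout coupling.
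\end{abstract}

\maketitle

\section*{Main Text}

\subsection*{Introduction}

The line that drives and measures a superconducting qubit also carries away its energy. Weakening the coupling lengthens the lifetime, but each gate then needs more photons and heats the refrigerator more~\cite{krinner}. Linear Purcell filters now give radiative lifetimes above 10~ms~\cite{yen}, but they block resonant control pulses as well. The Josephson quantum filter (JQF) avoids this conflict by reflecting single photons and saturating under a strong pulse~\cite{koshino,kono,iakoupov}. Hu \emph{et al.}~\cite{hu} built it as a giant atom on a shared readout and control line, and raised $T_1$ from 9.1 to 107~$\mu$s.

The remaining problem is the gate itself. Kono \emph{et al.} found gate errors near the limit set by the unfiltered coupling~\cite{kono}. The recent ``quantum dial'' opens a tunable filter for the duration of each pulse, and its authors note that it is unclear whether static filters protect a driven qubit~\cite{dial}. When a filter is transparent, a decay rate $\gamma(t)$ gives an average gate error $\varepsilon=\frac13\int\gamma\,dt$ at leading order, and a photon flux $\dot n$ gives a Rabi frequency of at most $2\sqrt{\gamma\dot n}$. The Cauchy--Schwarz inequality then gives, for a rotation by $\theta$ with $N$ photons,
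\begin{equation}
\varepsilon N\ge\theta^2/12. \label{bench}
\end{equation}
The bound doubles for an open line driven from one end. Even a single resonant Jaynes--Cummings mode in its optimal, squeezed state gives only $\varepsilon N=\pi/6$ for an $X$ gate~\cite{ikonen}.

Here we give a static circuit, driven by an ordinary coherent pulse, that has no idle radiative decay and goes below both values. Its coefficient $\varepsilon N$ approaches $\sin^2(\theta/2)/6$, which we show to be optimal. For an $X$ gate this is $\pi^2/2\approx4.9$ times below Eq.~(\ref{bench}), and $\pi^2$ times below the open-line value. The results are analytical and asymptotic. We report no experiment or simulation.

Several ingredients are known. Field nodes have been used to suppress qubit decay~\cite{hoi,sunada22,sah,dial}, and a Kerr filter has been used against photon noise in readout~\cite{sunada24}. Giant atoms with long delays were analyzed in Ref.~\cite{guo}, and reuse of control fields in Refs.~\cite{aberg,ikonen}. Conservation laws are known to force an error of order $1/N$~\cite{ozawa,karasawa}. Tajima, Shiraishi and Saito proved an asymptotically tight bound of this kind, attained by an abstractly constructed interaction~\cite{tajima}, and our lower bound is a version for the average gate error. Our contribution is the explicit waveguide circuit that attains it while keeping the idle qubit dark.

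\subsection*{Setup and Operating Principle}

The basic cell is a line terminated by a Kerr resonator $a$, such as a flux-tunable junction array. The resonator has linewidth $\kappa$, Kerr constant $\chi<0$, and frequency $\omega_{\rm q}+\Delta$. A two-level qubit with lowering operator $\sigma$ is coupled to the line, through its readout resonator, at a propagation phase $\phi$ from the end. At an antinode its Purcell rate would be $\kappa_{\rm q}$.

The field passes the qubit before and after it meets the filter. The qubit is therefore the giant atom and the filter lies between its legs, which reverses the roles in Ref.~\cite{hu}. We tune the filter to
\begin{equation}
x_0\equiv 2\Delta/\kappa=\tan\phi\ge0 . \label{tune}
\end{equation}
All linear couplings then involve a single operator $B=a+\eta\sigma$, with $\eta=\sqrt{\kappa_{\rm q}/\kappa}\cos\phi$ (see the Supplementary Materials).

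More generally, we couple the qubit to $K$ cells, joined by circulators into a one-way line with a delay between neighbors. Only one cell needs to contain the readout resonator. In the frame rotating at $\omega_{\rm q}$, with $\hbar=1$,
\begin{equation}
H=H_{\rm line}+\sum_{k=1}^K\Big[\Delta B_k^\dagger B_k+\frac{\chi}{2}a_k^{\dagger2}a_k^2+i\sqrt\kappa\,\big(B_kc_k^\dagger-B_k^\dagger c_k\big)\Big],\qquad B_k=a_k+\eta_k\sigma . \label{H}
\end{equation}
Here $c_k$ is the line field at cell $k$, and the phases of the $\eta_k$ are set by the line lengths. Delays between cells are kept exactly. The symmetric channel of the device in Ref.~\cite{hu} has this form, with $K=1$, $\Delta=0$, $\kappa=4\kappa_{\rm j}$, and a two-level filter.

The circuit uses three effects. A weak field has a node at the qubit, so the idle qubit cannot radiate. A strong field shifts the filter frequency and lifts the node, and the field reaching the qubit then depends only weakly on the input amplitude. Finally, with $K>1$ the same pulse meets the qubit $K$ times. Its phase fluctuations repeat at each visit and partly cancel, as a systematic error does in a composite pulse.

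\subsection*{Saturation of the Kerr filter}

Consider a steady drive at $\omega_{\rm q}$ that puts $n\gg1$ photons in each filter, and define
\begin{equation}
u=2|\chi|n/\kappa,\qquad x=u-x_0,\qquad W=1+x^2+2ux .
\end{equation}
We work on the upper branch $x>0$ of the Kerr response~\cite{drummond}, which is stable. The drive that cell $k$ applies to the qubit, $f_k\sigma^\dagger+{\rm h.c.}$, has magnitude $|f_k|=|\eta_k\chi|n^{3/2}$. If the input changes slowly by a relative amplitude $\xi_1$ and a phase $\xi_2$, then
\begin{equation}
\frac{\delta f_k}{f_k}=\big[g+i(2k-1)h\big]\xi_1+i\xi_2,\qquad g=\frac{3(1+x^2)}{W},\qquad h=\frac{2u}{W}. \label{gain}
\end{equation}
A transparent filter corresponds to $g=1$ and $h=0$. A resonant Kerr filter ($x_0=0$, so $u=x$) always has $g>1$, and so amplifies amplitude noise.

A detuned filter can instead suppress this noise. For $u=x^2$, which means $x_0=x^2-x$, both $g$ and $h$ are $O(1/x)$. The filter then acts as an amplitude limiter.

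\subsection*{Extending the qubit relaxation time}

Every $B_k$ annihilates the state
\begin{equation}
|D\rangle\propto\Big(\sigma^\dagger-\sum_k\eta_ka_k^\dagger\Big)|0\rangle ,
\end{equation}
and so do the Kerr terms and the line annihilation operators. Hence $H|D\rangle=0$. The state is exactly dark for any $K$ and any delays between cells.

In practice the lifetime is limited by imperfections of the filter. For one cell with a small internal loss rate $\kappa_{\rm i}$ and a small frequency error $\delta$, the residual decay rate is
\begin{equation}
\Gamma\simeq\kappa_{\rm q}\Big[\frac{\kappa_{\rm i}}{\kappa}\cos^2\phi+\Big(\frac{2\delta}{\kappa}\Big)^2\cos^4\phi\Big]. \label{Gamma}
\end{equation}
The resonant JQF has $\cos^2\phi=1$. At equal $\kappa_{\rm q}$, $\kappa$, $\kappa_{\rm i}$ and $\delta$, our cell therefore lengthens the loss-limited lifetime by a factor $1+x_0^2$ and the detuning-limited lifetime by $(1+x_0^2)^2$. The filter's share of the dark state, which Ref.~\cite{hu} names as a possible limit on $T_1$, falls by $1+x_0^2$. For $x_0=9$ this factor is 82.

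The readout need not suffer, because the node moves with frequency. Take $\phi=\pi+\arctan9$ and the values of Ref.~\cite{hu}: a qubit at 5.011~GHz, a readout resonator at 6.621~GHz, and $\kappa/2\pi=50$~MHz. The readout resonator then keeps 95\% of its antinode linewidth.

\subsection*{Performance limits for single-qubit operations}

A \emph{$\theta$ gate} is a unitary that tilts the Bloch $z$ axis by $\theta\in(0,\pi]$. It equals an equatorial rotation by $\theta$ up to $z$ rotations, which can be done in software. The filters start empty, and the line holds one coherent pulse with mean photon number $N$, counting the photons used to switch the filters on. The error $\varepsilon$ is the average gate infidelity of the qubit, with the filters and the line traced out.

\medskip\noindent\textbf{Theorem 1.} \emph{Fix $\theta$, $K$, $\kappa$, $x_0\ge0$ and $u>x_0$. There are devices of the form (\ref{H}), with delay $T$ between cells, and coherent pulses of length $T$ that implement a $\theta$ gate with $\varepsilon N\to C$ as first $N\to\infty$ and then $T\to\infty$, where}
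\begin{equation}
C=\frac{\theta^2}{24}\big(S^2+g^2+h^2R^2\big),\quad S=\frac{\sin(\theta/2)}{K\sin(\theta/2K)},\quad R=\frac1K\Big|\sum_{k=1}^K(2k-1)e^{ik\theta/K}\Big|\le K. \label{C}
\end{equation}
\emph{In this family $\chi\propto1/N$ and $\eta_k\propto N^{-1/2}$ at fixed $T$.}

\medskip\noindent\textbf{Theorem 2.} \emph{Suppose that a qubit interacts with any device through an evolution that conserves the total excitation number. Suppose that the device starts in its vacuum, apart from a coherent pulse of mean photon number $N$. Then every $\theta$ gate has}
\begin{equation}
\varepsilon\ge\frac{\sin^2(\theta/2)}{6\,(\sqrt N+3/2)^2}. \label{lower}
\end{equation}

\medskip
Theorem 2 allows arbitrary nonlinearities, delays, loss into vacuum, and time-dependent tuning that conserves excitations. It therefore covers the JQFs and switchable filters cited above, within the rotating-wave approximation.

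In the limiter regime $u=x^2\to\infty$, Eq.~(\ref{C}) tends to $\theta^2S^2/24$. This equals $\theta^2/24$ for one cell and tends to $\sin^2(\theta/2)/6$ as $K\to\infty$. The two theorems thus match: \emph{the best asymptotic value of $\varepsilon N$ is $\sin^2(\theta/2)/6$, and static filters with an exact dark state come arbitrarily close to it.} Table~\ref{tab} shows that few cells are needed. One cell is within 24\% of the limit for an $X/2$ gate, and two cells are within 24\% for an $X$ gate.

\begin{table}[htb]
\caption{\textbf{Asymptotic gate error times photon number, $\varepsilon N$.} Rows for the Kerr filter are in the limiter regime.}
\label{tab}
\begin{tabular}{lcc}
\toprule
Scheme & $X$ & $X/2$\\
\midrule
Transparent filter, open line driven from one end & 1.645 & 0.411\\
Transparent filter or open switch, terminated line & 0.822 & 0.206\\
One resonant mode, coherent state~\cite{ikonen} & 0.578 & 0.186\\
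One resonant mode, optimal state~\cite{ikonen} & 0.524 & 0.185\\
Kerr filter, $K=1$ & 0.411 & 0.103\\
Kerr filter, $K=2$ & 0.206 & 0.088\\
Kerr filter, $K=3$ & 0.183 & 0.085\\
Kerr filter, $K\to\infty$, and lower bound & 0.167 & 0.083\\
\bottomrule
\end{tabular}
\end{table}

One can also compare at fixed readout coupling and gate time. For one cell the Rabi frequency is $2\beta\sqrt{\kappa_{\rm q}\dot n}$, with $\beta^2=u^2/[(1+x^2)(1+x_0^2)]$. Thus $N\simeq\theta^2/(4\beta^2\kappa_{\rm q}T)$, and in the regime of Theorem 1,
\begin{equation}
\frac{\varepsilon}{\kappa_{\rm q}T/3}\to\frac{\beta^2}{2}\big(1+g^2+h^2\big). \label{ratio}
\end{equation}
The denominator is the error behind a transparent filter. For $u=x^2$ the ratio falls as $1/(2x^2)$, so the protection during a gate can be made arbitrarily strong, at the price of more photons. The moderate choice $x_0=9$, $u=12$ gives a ratio of 0.107, and $\varepsilon N=0.50$ for an $X$ gate.

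These comparisons are between ideal models. Reference~\cite{hu} measured an error of $5.2\times10^{-4}$ for a 50~ns gate, which is below its $\kappa_{\rm q}T/3\approx1.6\times10^{-3}$. It does not specify the photon number of that pulse, so we cannot enter it in the table.

\subsection*{Discussion}

We have shown that a static filter can protect a qubit both at rest and during its gates, up to the limit set by excitation conservation. The essential change from the JQF is to detune the filter and move the qubit toward a node, so that saturation limits the drive amplitude.

The gate result requires $n\gg1$ and $\kappa T\gg1$, and larger $x_0$ or $K$ may require longer pulses. For one cell these quantities obey $n(\kappa T)^2=\theta^2(1+x_0^2)\kappa/(u^2\kappa_{\rm q})$. With $\kappa/2\pi=50$~MHz, $\kappa_{\rm q}/2\pi=15$~kHz, $x_0=9$ and $u=12$, a 50~ns $X$ gate has $n\approx76$, $|\chi|/2\pi\approx4$~MHz and $\kappa T\approx16$. Switching transients may be substantial there, and we have not quantified them. A larger $\kappa/\kappa_{\rm q}$ eases both conditions.

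We have also left out higher transmon levels, thermal photons, and losses during the gate. The last of these matters most for $K>1$, which needs circulators and delays as long as the pulse. Our accounting assigns one pulse to one gate. Sharing a pulse among many gates~\cite{aberg,ikonen} is a different resource, and combining it with the present filter is a natural next step.

\newpage
\section*{Supplementary Materials}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\subsection*{SLH description of one cell}

We neglect the travel time within a cell, as in Ref.~\cite{hu}. The field meets, in order, a qubit leg with coupling operator $\sqrt{\kappa_{\rm q}}\,\sigma/2$, a phase $\phi$, the filter with coupling operator $\sqrt\kappa\,a$, another phase $\phi$, and a second identical leg.

The SLH series product~\cite{slh} sums the coupling operators, each multiplied by the phase acquired after it. It also adds $(L_i^\dagger e^{i\phi_{ij}}L_j-{\rm h.c.})/2i$ to the Hamiltonian for each element $i$ that lies a phase $\phi_{ij}$ after an element $j$. The result is
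\begin{align}
L&=e^{i\phi}\big(\sqrt\kappa\,a+\sqrt{\kappa_{\rm q}}\cos\phi\;\sigma\big),\\
H_{\rm cell}&=\Delta a^\dagger a+\frac\chi2a^{\dagger2}a^2+\frac{\sqrt{\kappa\kappa_{\rm q}}}{2}\sin\phi\,(a^\dagger\sigma+\sigma^\dagger a)+\frac{\kappa_{\rm q}}{4}\sin2\phi\;\sigma^\dagger\sigma .
\end{align}
Under Eq.~(\ref{tune}), the last two coefficients equal $\Delta\eta$ and $\Delta\eta^2$. Hence $L=e^{i\phi}\sqrt\kappa B$ and $H_{\rm cell}=\Delta B^\dagger B+\frac\chi2a^{\dagger2}a^2$. Placing $K$ cells on one line and absorbing propagation phases into $a_k$ and $\eta_k$ gives Eq.~(\ref{H}).

\subsection*{Residual decay and readout coupling}

Let $Z=\Delta-i\kappa/2$ and $e=\delta-i\kappa_{\rm i}/2$. For one excitation in one cell, the effective Hamiltonian is $ZB^\dagger B+e\,a^\dagger a$. To order $\eta^2$, its qubit-like eigenvalue is
\[
\eta^2\Big(Z-\frac{Z^2}{Z+e}\Big)=\eta^2\frac{Ze}{Z+e}.
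\]
Minus twice the imaginary part is
\begin{equation}
\Gamma=\eta^2\,\frac{\kappa_{\rm i}|Z|^2+\kappa|e|^2}{|Z+e|^2}.
\end{equation}
Since $|Z|^2=\kappa^2/(4\cos^2\phi)$, the limit $\kappa_{\rm i},|\delta|\ll\kappa$ gives Eq.~(\ref{Gamma}).

A weak wave at frequency $\omega$ reflects from the filter with phase $2\Theta$, where $\tan\Theta=\kappa/[2(\omega_{\rm q}+\Delta-\omega)]$. Its intensity at the coupling point, relative to an antinode, is $\cos^2(\phi\,\omega/\omega_{\rm q}+\Theta)$. This vanishes at $\omega_{\rm q}$. At the readout frequency of our example it is $\cos^2(6.080-0.018)=0.95$.

\subsection*{Classical response and pulse design}

This section and the next three prove Theorem 1. We introduce a large parameter $M$ and set
\[
\chi=-\chi_0/M,\qquad \eta_k=\lambda_k/\sqrt M,
\]
with $\chi_0>0$ fixed. The input amplitude is $\sqrt M\alpha$, so $N=M\int|\alpha|^2dt$.

Let $\sqrt MA_k$ be the classical amplitude of filter $k$ in the absence of the qubit, written in the local time $s=t-(k-1)T$. With $\alpha_1=\alpha$,
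\begin{equation}
\dot A_k=-\Big(\frac\kappa2+i\Delta-i\chi_0|A_k|^2\Big)A_k-\sqrt\kappa\,\alpha_k,\qquad \alpha_{k+1}=\alpha_k+\sqrt\kappa A_k . \label{ode}
\end{equation}
The field at cell $k$ is $(\alpha_k+\alpha_{k+1})/2$. The coefficient of $\sigma^\dagger$ in Eq.~(\ref{H}) is therefore $\sum_kf_k$, where
\begin{equation}
f_k=\lambda_k^*\Big[\Big(\Delta-\frac{i\kappa}{2}\Big)A_k-i\sqrt\kappa\,\alpha_k\Big]=\lambda_k^*\big(i\dot A_k+\chi_0|A_k|^2A_k\big). \label{f}
\end{equation}

\emph{Steady states.} For constant input of modulus $r$, put $u=2\chi_0|A_k|^2/\kappa$. Equation~(\ref{ode}) gives
\begin{equation}
\alpha_k=-\frac{\sqrt\kappa}{2}(1-ix)A_k,\qquad \alpha_{k+1}=-\frac{1+ix}{1-ix}\,\alpha_k,\qquad r^2=\frac{\kappa^2}{8\chi_0}\,u(1+x^2). \label{ss}
\end{equation}
Every cell thus sees the same modulus $r$. Equations~(\ref{f}) and (\ref{ss}) also give the Rabi frequency $2|f_1|$ quoted in the main text.

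The real Jacobian of one cell has trace $-\kappa$ and determinant $\kappa^2W/4$. The Jacobian of the chain is block triangular. The steady state with all cells on the branch $x>0$ is therefore exponentially stable.

Since $d[u(1+x^2)]/du=W$, a change $d\ln r=\xi_1$ gives
\[
d\ln|A_k|=\frac{1+x^2}{W}\,\xi_1,\qquad d\arctan x=\frac{2u}{W}\,\xi_1 .
\]
By Eq.~(\ref{ss}), $\arg A_k=\arg\alpha+(2k-1)\arctan x+{\rm const}$. In steady state $f_k\propto|A_k|^2A_k$, which proves Eq.~(\ref{gain}).

\emph{Switching on.} We need a waveform that takes the empty chain to the operating point $\bar A=(\bar A_1,\dots,\bar A_K)$, even if that point lies in the bistable range. All trajectories are bounded for bounded input, because
\begin{equation}
\frac{d|A_k|}{ds}\le-\frac\kappa2|A_k|+\sqrt\kappa\,|\alpha_k| . \label{bounded}
\end{equation}
First apply a constant input so strong that Eq.~(\ref{ss}) has a unique solution, with $x>0$. The planar flow of one cell has divergence $-\kappa$, so it has no closed orbits. By the Poincar\'e--Bendixson theorem its stable equilibrium attracts every trajectory.

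Now proceed along the chain. If the input of cell $k$ converges, the limit set of $A_k$ is a compact invariant set of the limiting flow. The only such set is the globally stable equilibrium, so $A_k$ and the output of the cell converge too.

Next, change the input to the operating value $r$ along the branch $x>0$. The equilibria on this compact segment have a common radius of attraction. Finitely many small steps, with a finite wait after each, therefore bring the chain into the basin of $\bar A$. The whole waveform takes a time $t_0$ that does not depend on $T$ or $M$.

\emph{The pulse.} We use this waveform on $[0,t_0)$, then $\alpha=r$ until $T/2$, then $\alpha=re^{i\psi}$ until $T$, and $\alpha=0$ afterwards. We choose the couplings
\begin{equation}
\lambda_k^*=\frac{\ell}{2KT\chi_0|\bar A_k|^2\bar A_k}.
\end{equation}
The parameters $(\ell,\psi)$ lie near $(\theta,0)$ and are fixed below. On the two plateaus $f_k$ approaches $\ell/(2KT)$ and $\ell e^{i\psi}/(2KT)$. Also, $N=M[r^2T+O(1)]$.

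After each of the times $s=0$, $T/2$ and $T$, the chain approaches its new equilibrium exponentially, uniformly for large $T$ and small $\psi$. For the final ring-down this follows from Eq.~(\ref{bounded}).

The generator of the linearized chain is therefore a piecewise constant stable matrix with four pieces, plus a perturbation whose time integral is bounded in norm independently of $T$. By Gr\"onwall's inequality, its propagator from $s'$ to $s$ is bounded by a constant times $e^{-\mu(s-s')}$, with $\mu>0$. Neither the constant nor $\mu$ depends on $T$.

\subsection*{Gate calibration}

Let $U(t)$ be the qubit propagator for the classical drive $H_{\rm q}=\sum_kf_k\sigma^\dagger+{\rm h.c.}$ We evaluate the gate at $t_{\rm f}=(K+1)T$. The transients have total area $O(1/T)$. As $T\to\infty$, $U(t_{\rm f})$ therefore converges uniformly in $(\ell,\psi)$ to a product of $2K$ rotations by $\ell/2K$. Their equatorial axes alternate between two directions an angle $\psi$ apart.

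For $\theta<\pi$, set $\psi=0$. The limiting tilt of the $z$ axis is $\ell$. The intermediate value theorem then gives an $\ell$ for which the tilt is exactly $\theta$.

For $\theta=\pi$, both transverse components of the image of the $z$ axis must vanish. Consider the limiting gate at $(\ell,\psi)=(\pi,0)$, in the frame that follows it. A change of $\ell$ generates a rotation about $x$. A change of $\psi$ generates a rotation whose $y$ component is, up to sign,
\[
\sum_{k=1}^K\Big[\sin\frac{k\pi}{K}-\sin\frac{(k-\frac12)\pi}{K}\Big]=-\tan\frac{\pi}{4K}\ne0 .
\]
The map from $(\ell,\psi)$ to the two transverse components thus has a nondegenerate zero. By Brouwer degree, every uniformly close continuous map has a zero nearby.

In both cases, for large $T$ we can make $U(t_{\rm f})$ an exact $\theta$ gate, with $(\ell,\psi)\to(\theta,0)$ as $T\to\infty$.

\subsection*{Expansion in photon number}

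We use Hepp's method~\cite{hepp}. To define the point couplings in Eq.~(\ref{H}), we average $c_k$ over a smooth symmetric profile of width $\zeta$, and let $\zeta\to0$ after $M\to\infty$. The dark state is exact for every $\zeta$. The Hamiltonian is self-adjoint, since in each excitation sector it is $H_{\rm line}$ plus a bounded operator.

On a finite time interval, the classical equations and their linearization converge to the point-coupled ones as $\zeta\to0$. The calibration above needs only uniform closeness, so it can be made exact for each small $\zeta$. The precise meaning of Theorem 1 is that $\varepsilon N$ is within any given tolerance of $C$ when $T$ is large, then $\zeta$ is small, and then $M$ is large.

Displace the filters and the line by their classical amplitudes, and call the remaining operators $b_k$ and $\delta c_k$. The displaced modes start in vacuum. Terms linear in them that do not involve the qubit cancel by the classical equations. Up to a scalar, the Hamiltonian becomes exactly
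\begin{equation}
H_{\rm q}(t)+H_2(t)+M^{-1/2}(V_1+V_3)+M^{-1}V_4 .
\end{equation}
Here $H_2$ is quadratic in the bosons and generates the linearized equations, and
\begin{align}
V_1&=\sum_k\delta f_k\,\sigma^\dagger+{\rm h.c.},\qquad \delta f_k=\lambda_k^*\big(\Delta b_k-i\sqrt\kappa\,\delta c_k\big),\\
V_3&=-\chi_0\sum_kA_kb_k^{\dagger2}b_k+{\rm h.c.},\\
V_4&=\sum_k\Big(-\frac{\chi_0}{2}b_k^{\dagger2}b_k^2+\Delta|\lambda_k|^2\sigma^\dagger\sigma\Big).
\end{align}

Entangle the qubit maximally with a reference qubit, in the state $|\Phi\rangle=(|00\rangle+|11\rangle)/\sqrt2$. In the interaction picture of $H_{\rm q}+H_2$, denoted by tildes, take the trial state
\[
|\Psi_1(t)\rangle=\Big[1-iM^{-1/2}\int_0^t(\tilde V_1+\tilde V_3)\,dt'\Big]|\Phi\rangle|{\rm vac}\rangle .
\]
Its residual in the Schr\"odinger equation is $M^{-1}$ times a polynomial of degree at most seven in the linearly evolved boson operators, applied to the vacuum. Wick's theorem bounds the norm of that vector on $[0,t_{\rm f}]$, uniformly in $M\ge1$. The exact evolution is unitary, so Duhamel's formula shows that the exact state differs from $|\Psi_1\rangle$ by $O(M^{-1})$ in norm.

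Let $p$ be the probability that the qubit and reference end up orthogonal to $|\Phi\rangle$ in this picture. The average gate error is $\varepsilon=2p/3$~\cite{nielsen}. The term $V_3$ does not act on the qubit, so it does not contribute to $p$ at leading order.

Write $U^\dagger\sigma^\dagger U=\sum_j\nu_j(t)\sigma_j$, with $j=x,y,z$. Then $\int_0^{t_{\rm f}}\tilde V_1\,dt=\sum_j\sigma_jQ_j$, and
\begin{equation}
p=\frac1M\sum_j\langle Q_j^2\rangle+O(M^{-3/2}),\qquad Q_j=\sum_k\int_0^{t_{\rm f}}\big(\nu_j\,\delta\tilde f_k+{\rm h.c.}\big)\,dt . \label{p}
\end{equation}

\subsection*{Long-pulse limit}

We now evaluate Eq.~(\ref{p}) for point couplings. Before the pulse, the linearized chain is passive and stable. Its initial vacuum is therefore the state produced by vacuum input from the infinite past, and each $Q_j$ has the form $\int(v_j^*\,\delta\alpha+v_j\,\delta\alpha^\dagger)\,ds'$.

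Its variance is $\int|v_j|^2ds'$. The same variance results if ${\rm Re}\,\delta\alpha$ and ${\rm Im}\,\delta\alpha$ are treated as independent classical white noises of spectral density $1/4$.

The response of $\delta f_k(s)$ to $\delta\alpha(s')$ has an instantaneous part of size $O(1/T)$ and a causal part of size $O(T^{-1}e^{-\mu(s-s')})$. To find $v_j(s')$, we integrate this response against $\nu_j$ and make two replacements.

First, we freeze $\nu_j$ at local time $s'$. Since $\dot\nu_j=O(1/T)$, this changes $v_j$ by $O(T^{-2})$. The change is confined, up to exponential tails, to an interval of length $O(T)$.

Second, we replace the response by that of the current equilibrium, integrated over all later times. This changes $v_j$ by $O(1/T)$ times a factor that decays exponentially with distance from the switching times and from the ends of the integration range. The number of these points does not depend on $T$.

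The two replacements change $\int|v_j|^2ds'$ by $O(T^{-2})$, and what remains is the static response. Outside $0<s'<T$ the equilibrium is $A_k=0$. There Eq.~(\ref{f}) gives $\delta f_k=i\lambda_k^*\,\delta\dot A_k$, so the static response vanishes. Inside this interval it is Eq.~(\ref{gain}), where $\xi_1$ and $\xi_2$ are independent noises of spectral density $1/(4r^2)$.

Up to relative corrections that vanish as $T\to\infty$, we have $f_k=f\equiv\theta/(2KT)$. While cell $k$ is active, $U=e^{-i\vartheta_k\sigma_x/2}$ with $\vartheta_k(s)=(k-1+s/T)\,\theta/K$. The perturbation is ${\rm Re}\,\delta f_k\,\sigma_x-{\rm Im}\,\delta f_k\,\sigma_y$, and $U^\dagger\sigma_yU=\sigma_y\cos\vartheta_k-\sigma_z\sin\vartheta_k$. Hence
\begin{align}
Q_x&=fKg\int_0^T\xi_1\,ds,\\
Q_y+iQ_z&=-f\int_0^T\sum_{k=1}^Ke^{-i\vartheta_k(s)}\big[\xi_2+(2k-1)h\,\xi_1\big]\,ds .
\end{align}
The same noises appear for every $k$, because every cell sees the same pulse. The two sums over $k$ have moduli $KS$ and $KR$, independent of $s$. Therefore
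\begin{equation}
\sum_j\langle Q_j^2\rangle=\frac{f^2K^2T}{4r^2}\big(S^2+g^2+h^2R^2\big)+o(1/T).
\end{equation}
Multiplying by $2N/(3M)=\frac23r^2T+O(1)$ and using $fKT=\theta/2$ gives Eq.~(\ref{C}). The bound $R\le K$ follows from $\sum_k(2k-1)=K^2$. This proves Theorem 1. \hfill$\square$

\subsection*{Lower bound for excitation-conserving devices}

We now prove Theorem 2, using a commutator-type argument in the tradition of Refs.~\cite{ozawa,karasawa,tajima}. Let $U$ be the target gate and $V$ the joint evolution. Let $|E\rangle$ be the initial state of everything except the qubit, including any loss channels. Let $\mathcal N$ be the excitation number of that system minus its initial mean, so that $\langle E|\mathcal N|E\rangle=0$ and $\|\mathcal N|E\rangle\|=\sqrt N$.

Write $n_{\rm q}=\sigma^\dagger\sigma=(1+\sigma_z)/2$. Since $U$ tilts the $z$ axis by $\theta$, we can choose Pauli operators $\sigma_1,\sigma_2,\sigma_3$ such that
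\[
U^\dagger n_{\rm q}U-n_{\rm q}=\sin(\theta/2)\,\sigma_1 .
\]
With the reference qubit as above and $\sigma_0=1$, expand the final state as
\begin{equation}
|\Psi\rangle=V|\Phi\rangle|E\rangle=\sum_{m=0}^3U\sigma_m|\Phi\rangle|e_m\rangle,\qquad p=\sum_{m=1}^3\|e_m\|^2=\frac32\,\varepsilon .
\end{equation}
The operator $G=n_{\rm q}-n_{\rm ref}$ annihilates $|\Phi\rangle$, and $\mathcal N+G$ commutes with $V$. Therefore
\[
(\mathcal N+G)|\Psi\rangle=V|\Phi\rangle\,\mathcal N|E\rangle .
\]
Since $\|G\|=1$, this gives $\|\mathcal N\Psi\|\le\sqrt N+1$. Let $O$ be the transpose of $\sigma_1$, acting on the reference. It commutes with $V$, so the same identity gives
\begin{equation}
\langle\Psi|O\mathcal N|\Psi\rangle=-\langle\Psi|OG|\Psi\rangle . \label{id}
\end{equation}

We first bound the right side from below in modulus. In the ideal state $U|\Phi\rangle$, the expectation of $OG$ is $\sin(\theta/2)$. The reference has the same reduced state in the ideal and actual cases, so only the term $O\sigma_z/2$ can differ. The trace distance between the two qubit--reference states is at most $\sqrt p$. Hence
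\[
|\langle\Psi|OG|\Psi\rangle|\ge\sin(\theta/2)-\sqrt p .
\]

For the left side, note that $O\,U\sigma_m|\Phi\rangle=U\sigma_m\sigma_1|\Phi\rangle$. So $O$ exchanges $m=0$ with $1$ and $m=2$ with $3$, up to phases. The Cauchy--Schwarz inequality gives
\[
|\langle\Psi|O\mathcal N|\Psi\rangle|\le2\|e_1\|\,\|\mathcal Ne_0\|+2\|e_3\|\,\|\mathcal Ne_2\|\le2\sqrt p\,\|\mathcal N\Psi\| .
\]
Inserting both bounds in Eq.~(\ref{id}) yields $\sin(\theta/2)\le\sqrt p\,(2\sqrt N+3)$. With $\varepsilon=2p/3$, this is Eq.~(\ref{lower}). \hfill$\square$

\end{document}
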